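\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short computation of the ideal group of $\SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\maketitle

\begin{abstract}
Gismatullin, Penazzi and Pillay found a minimal subflow $I$ of the type space of $\SL(2,\R)$ over the real field, together with an idempotent $r_0\in I$, and proved that the ideal group $r_0*I$ has order two. We give a short proof of their theorem, for the same $I$ and $r_0$. In coordinates on the open Bruhat cell, $r_0$ says just that each of three positive coordinates is infinite over the preceding ones. The theorem then follows from one matrix identity and the triangle inequality.
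\end{abstract}

\section{Introduction and preliminaries}

Newelski \cite{Newelski} proposed to study a definable group $G$ through the dynamics of its action on types. Ellis's theory attaches an abstract group to this action, the \emph{ideal group}, and Newelski asked whether in $NIP$ theories it must be $G/G^{00}$. The answer is positive for definably amenable groups \cite{CS}, but negative in general. The first counterexample, due to Gismatullin, Penazzi and Pillay \cite{GPP}, is $\SL(2)$ over $(\R,+,\times)$. There $G=G^{00}$, while the ideal group has two elements. Their main theorem also names a minimal subflow $I$ and an idempotent $r_0$ in it. Our purpose is to give a simpler proof of the whole of that statement, which appears below as Theorem \ref{thm:main}.

The proof in \cite{GPP} is built on the Iwasawa decomposition $G=TH$, where $T=\SO(2)$ and $H$ is the connected Borel subgroup. It combines a generic type of $T$ with an invariant type of $H$, and identifies $I$ with a minimal flow of types of $G/H$. The ideal group is then found by descending to the projective line and lifting back. Jagiella \cite{Jag-Lie} extended the method to groups with a compact--torsion-free decomposition, and other base models were treated in \cite{YL} and \cite{Jag-var}. Recently Yao and Zhang \cite{YZ} computed the ideal group of every group definable in an $o$-minimal expansion of the real field. They replace the Iwasawa decomposition by structure theory for definable groups and the theory of $fsg$ and $dfg$ groups.

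We work directly with three coordinates $\alpha,\beta,\gamma$ on $G$. The condition ``$\alpha$ is not real, $|\beta|$ is infinite over $\alpha$, and $\gamma$ is infinite over $\alpha,\beta$'' is preserved by left multiplication in the semigroup of types. Under this condition a type is determined by the cut of $\alpha$ and the sign of $\beta$. Left multiplication by $r_0$ makes $\alpha$ infinite, so only the sign survives. Minimality, idempotence and the ideal group are all read off from this. We need no generic or invariant types of subgroups, no auxiliary flow, and no structure theory of minimal ideals. The Iwasawa decomposition appears only to match our description of $r_0$ with the original one.

The closest precedent for the calculation is in Section 2 of Jagiella's paper \cite{Jag-NIP}. He uses Gaussian elimination to multiply types of $\SL(2)$ over an $NIP$ field, and our identity (\ref{eq:prod}) is his matrix identity in a slightly different chart. He starts from an almost periodic type obtained abstractly, and derives a lower bound for the size of the ideal group. What we add is that for the explicit type $r_0$ such a calculation also proves minimality and gives the group exactly. The type $r_0$, and the idea of following the M\"obius action, come from \cite{GPP}. \\

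We now fix notation. Let $K$ be a sufficiently saturated real closed field containing $\R$. Write $G=\SL(2,K)$ and $G(\R)=\SL(2,\R)$, and let $S=S_G(\R)$ be the Stone space of complete types over $\R$ of elements of $G$. The group $G(\R)$ acts on $S$ by left translation. We write $-p$ for the translate of $p$ by minus the identity matrix. A type over a set containing $\R$ is \emph{finitely satisfiable in $\R$} if each of its formulas has a real solution.

Apart from the $o$-minimality of $K$, we quote only the following fact, which is needed to state the theorem. It comes from the definability of all types over $\R$ \cite{MS} and from \cite{Newelski}.

\begin{Fact} \label{fact:star}
Given $p,q\in S$, there are $m\models p$ and $g\models q$ such that $\tp(m/\R,g)$ is finitely satisfiable in $\R$, and the type $p*q=\tp(mg/\R)$ does not depend on their choice. The operation $*$ is associative, and is continuous in its first argument.
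\end{Fact}

The types of real matrices are dense in the compact space $S$, and $\tp(m/\R)*q=mq$ for $m\in G(\R)$. So continuity gives
\begin{equation} \label{eq:orbit}
\cl(G(\R)q)=S*q \qquad (q\in S).
\end{equation}
If $I$ is a minimal nonempty closed $G(\R)$-invariant subset of $S$ and $r\in I$ satisfies $r*r=r$, then $(r*I,*)$ is called the \emph{ideal group}.

\section{Coordinates on $\SL(2)$}

For $\alpha,\beta,\gamma\in K$ with $\beta\neq0$, put
\[
[\alpha,\beta,\gamma]=\begin{pmatrix}\alpha\beta&\alpha\beta\gamma-\beta^{-1}\\ \beta&\beta\gamma\end{pmatrix}\in G .
\]
Every $m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $c\neq0$ is uniquely of this form, namely $m=[a/c,\,c,\,d/c]$. Note that $-[\alpha,\beta,\gamma]=[\alpha,-\beta,\gamma]$.

As usual, $G$ acts on $K\cup\{\infty\}$ by $m\cdot z=(az+b)/(cz+d)$. In our coordinates, for $z\in K$ with $z+\gamma\neq0$,
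\begin{equation} \label{eq:mob}
[\alpha,\beta,\gamma]\cdot z=\alpha-\frac{1}{\beta^{2}(z+\gamma)} .
\end{equation}

Let $m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ be arbitrary, and put $\lambda=c\alpha+d$. The first column of $m[\alpha,\beta,\gamma]$ has entries $(a\alpha+b)\beta$ and $\lambda\beta$, and the lower right entry is $\lambda\beta\gamma-c/\beta$. Hence, if $\lambda\neq0$,
\begin{equation} \label{eq:prod}
m\,[\alpha,\beta,\gamma]=\Bigl[\,m\cdot\alpha,\ \ \lambda\beta,\ \ \gamma-\frac{c}{\lambda\beta^{2}}\,\Bigr].
\end{equation}

\section{Main results}

Call $a\in K$ \emph{infinite} if $a>\R$. For a finite tuple $B$ from $K$, write $a\gg B$ if $a>\dcl(\R,B)$. A matrix counts as the tuple of its entries. Since $\dcl(\R,B)$ is an ordered field, the following is immediate:
\begin{itemize}
\item[$(\dagger)$] If $a\gg B$ and $\lambda,\mu\in\dcl(\R,B)$ with $\lambda>0$, then $\lambda a+\mu\gg B'$ for every tuple $B'$ from $\dcl(\R,B)$.
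\end{itemize}

\begin{Lemma} \label{lem:over}
If $a\gg B$ and $\tp(e/\R,B,a)$ is finitely satisfiable in $\R$, then $a\gg B,e$.
\end{Lemma}
\begin{proof}
Otherwise $a\le f(e)$ for a function $f$ definable over $\R,B$. Then $a\le f(e')$ for some real tuple $e'$, which contradicts $a\gg B$.
\end{proof}

Here is the type introduced in \cite{GPP}.

\begin{Definition} \label{def:r}
Let
\[
t=\begin{pmatrix}x&-y\\y&x\end{pmatrix},\qquad h=\begin{pmatrix}u&v\\0&u^{-1}\end{pmatrix},
\]
where $y$ is a positive infinitesimal, $x=\sqrt{1-y^2}$, $u$ is infinite, $v\gg u$, and $\tp(t/\R,h)$ is finitely satisfiable in $\R$. Put $r_0=\tp(th/\R)$.
\end{Definition}

\begin{Definition}
A matrix is \emph{steep} if it equals $[\alpha,\beta,\gamma]$ with
\[
\alpha\notin\R,\qquad |\beta|\gg\alpha,\qquad \gamma\gg\alpha,\beta .
\]
This depends only on its type over $\R$. Let $J\subseteq S$ be the set of types of steep matrices.
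\end{Definition}

\begin{Lemma} \label{lem:type}
The type over $\R$ of a steep matrix $[\alpha,\beta,\gamma]$ is determined by $\tp(\alpha/\R)$ and the sign of $\beta$. The realizations of $r_0$ are the steep matrices with $\alpha$ infinite and $\beta>0$.
\end{Lemma}
\begin{proof}
By $o$-minimality, the type of an element over $\R,B$ is determined by its cut in $\dcl(\R,B)$. Applying this to $\beta$ over $\R,\alpha$ and then to $\gamma$ over $\R,\alpha,\beta$ gives the first statement.

All infinite elements have the same type over $\R$, so it remains to check that the matrix of Definition \ref{def:r},
\[
th=\Bigl[\,\frac xy,\ \ yu,\ \ \frac vu+\frac{x}{yu^{2}}\,\Bigr],
\]
has the stated form. Its first coordinate is infinite and its second is positive. Lemma \ref{lem:over} gives $u\gg t$ and $v\gg t,u$, so it is steep by $(\dagger)$.
\end{proof}

\begin{Lemma} \label{lem:left}
Let $g=[\alpha,\beta,\gamma]$ be steep, let $m\in G$, and suppose that $\tp(m/\R,g)$ is finitely satisfiable in $\R$. Then $mg$ is steep, and its coordinates are given by $(\ref{eq:prod})$. In particular $S*J\subseteq J$.
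\end{Lemma}
\begin{proof}
Let $s\in\R\cup\{\infty\}$. No element of $G(\R)$ sends $\alpha$ to $s$, because $\alpha\notin\R$. By finite satisfiability, neither does $m$. Thus $m\cdot\alpha\notin\R\cup\{\infty\}$. In particular $\lambda\neq0$, and (\ref{eq:prod}) applies. Lemma \ref{lem:over} gives $|\beta|\gg m,\alpha$ and $\gamma\gg m,\alpha,\beta$. Since $\lambda\in\dcl(m,\alpha)$, the right-hand side of (\ref{eq:prod}) is steep by $(\dagger)$.
\end{proof}

\begin{Proposition} \label{prop:main}
For every $q\in J$ we have $r_0*q\in\{r_0,-r_0\}$. Moreover $r_0*r_0=r_0$.
\end{Proposition}
\begin{proof}
Take $m=[\alpha_1,\beta_1,\gamma_1]\models r_0$ and $g=[\alpha,\beta,\gamma]\models q$ with $\tp(m/\R,g)$ finitely satisfiable in $\R$. The elements $\alpha_1,\beta_1,\gamma_1$ are all infinite. By Lemma \ref{lem:left} and (\ref{eq:mob}), the matrix $mg$ is steep, and its first two coordinates are
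\begin{equation} \label{eq:two}
\alpha'=\alpha_1-\frac{1}{\beta_1^{2}(\alpha+\gamma_1)},\qquad \beta'=\beta_1(\alpha+\gamma_1)\beta .
\end{equation}
If $|\alpha+\gamma_1|<1$, then finite satisfiability gives a real $s$ with $|\alpha+s|<1$. But then $|\gamma_1-s|<2$, which is impossible as $\gamma_1$ is infinite. So $|\alpha+\gamma_1|\ge1$, and $\alpha'\ge\alpha_1-1$ is infinite. By Lemma \ref{lem:type}, $mg$ realizes $r_0$ if $\beta'>0$, and $-mg$ realizes $r_0$ if $\beta'<0$. When $q=r_0$, both $\alpha$ and $\beta$ are positive, so $\beta'>0$.
\end{proof}

We can now prove the theorem of \cite{GPP}.

\begin{Theorem} \label{thm:main}
Let $I=\cl(G(\R)r_0)$.
\begin{enumerate}
\item[(i)] The subflow $I$ of $S_G(\R)$ is minimal.
\item[(ii)] $r_0*r_0=r_0$.
\item[(iii)] $(r_0*I,*)$ is the two-element group $\{r_0,-r_0\}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (ii) is contained in Proposition \ref{prop:main}. By (\ref{eq:orbit}) and Lemmas \ref{lem:type} and \ref{lem:left} we have $I=S*r_0\subseteq J$. Hence $r_0*I\subseteq\{r_0,-r_0\}$.

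For (i), let $q\in I$. The closed invariant set $\cl(G(\R)q)=S*q$ contains $r_0*q=\pm r_0$. It is stable under $p\mapsto-p$, so it contains $r_0$, and therefore equals $I$.

For (iii), both $r_0$ and $-r_0$ lie in $I$, and they are distinct because they give opposite signs to the lower left entry. Scalar matrices are central, so (ii) gives $(\varepsilon r_0)*(\delta r_0)=\varepsilon\delta\, r_0$ for $\varepsilon,\delta\in\{1,-1\}$. Thus $r_0*I=\{r_0,-r_0\}$ is a group of order two.
\end{proof}

\vspace{5mm}
\noindent
We close with two remarks, neither of which is needed above. First, the same calculation shows that $I=J$. Let $p\in J$, and take $m=[\alpha_1,\beta_1,\gamma_1]\models p$ and $g=[\alpha,\beta,\gamma]\models r_0$ as in Fact \ref{fact:star}. Then $\alpha\gg m$ by Lemma \ref{lem:over}. So in (\ref{eq:two}) we have $|\alpha'-\alpha_1|<|s-\alpha_1|$ for every real $s$, and $\beta'$ has the sign of $\beta_1$. Lemmas \ref{lem:type} and \ref{lem:left} now give $p=p*r_0\in I$.

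This recovers the description of $I$ in \cite{GPP}. Indeed, $G/H$ is the circle of rays in $K^2$, a matrix being sent to the ray through its first column. For $[\alpha,\beta,\gamma]$ this ray records exactly $\alpha$ and the sign of $\beta$. By Lemma \ref{lem:type}, the projection induces a continuous equivariant bijection from $I$ onto the space of nonalgebraic types of $G/H$ over $\R$, and hence an isomorphism of flows. \\

Second, the result of \cite{MS} holds for every $o$-minimal expansion of the real field. The proof above therefore applies unchanged to $\SL(2,\R)$ in any such structure, a case also covered by \cite{Jag-Lie}.

\end{document}
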